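# Motion lowers the epidemic threshold on Poisson Brownian motions at every recovery rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the SIS infection on a Poisson system of Brownian particles in $\mathbb R^d$, $d\ge2$. Gracar proved that its critical density is strictly below the static percolation threshold $\eta_B$ when the recovery rate $\mu$ is small. He asked whether, with instantaneous transmission, this remains true for every finite $\mu$ and for $\mu=\infty$. We answer both questions positively, with a uniform gap: the critical density is at most $(1-\varepsilon_d)\eta_B$ for all $\mu\in(0,\infty]$. From this density upwards the infection has positive speed, survives locally, and is non-degenerate. The same bound holds for the ordinary contact process at every finite recovery rate, once the infection rate is large.

## 1. Introduction

### 1.1 The model

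We use the definitions of Gracar [8]. Fix $d\ge2$ and $r>0$. Particles start from a Poisson process of intensity $\eta$ on $\mathbb R^d$ and perform independent standard Brownian motions. The position of particle $u$ at time $t$ is $X_u(t)$. Two particles are *in contact* when their distance is at most $2r$. A particle is *isolated* when it is in contact with no other. At a fixed time the contact graph is a Gilbert graph, with critical intensity $\eta_B\in(0,\infty)$.

Each particle carries Poisson recovery marks of rate $\mu$. There are two models.

- **Finite-rate model** ($\lambda,\mu<\infty$). Each ordered pair $(u,v)$ carries Poisson marks of rate $\lambda$, and $u$ transmits to $v$ at those marks at which they are in contact. A particle recovers at each of its recovery marks.
- **Instantaneous model** ($\lambda=\infty$). Particles transmit at every instant of contact. A particle recovers at those of its marks at which it is isolated. For $\mu=\infty$ it recovers at every instant of isolation.

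An *open path* from $(u_0,t_0)$ to $(u_n,t_{n+1})$ consists of particles $u_0,\dots,u_n$, consecutive ones distinct, and times $t_0<\dots<t_{n+1}$. It is required that $u_{j-1}$ transmits to $u_j$ at time $t_j$ for $1\le j\le n$, and that $u_j$ does not recover in $(t_j,t_{j+1}]$ for $0\le j\le n$.

The infected set $I_t$ consists of the endpoints at time $t$ of open paths from $I_0\times\{0\}$. Unless stated otherwise, $I_0$ is one particle added at the origin. Put
$$\operatorname{rad}(I_t)=\sup\{|X_u(t)|:u\in I_t\},\qquad \eta_c(\lambda,\mu)=\inf\{\eta:\mathbb P(I_t\neq\emptyset\text{ for all }t)>0\},$$
with $\sup\emptyset=0$.

### 1.2 Previous results

The best known results for this model are in [8, Theorems A–C].

- For every $\mu\in(0,\infty]$, one has $0<\eta_c(\infty,\mu)\le\eta_c(\infty,\infty)\le\eta_B$.
- For every $\eta$ and $\lambda$, the infection survives with positive speed if $\mu$ is small enough.
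- Consequently $\mu_\dagger:=\sup\{\mu<\infty:\eta_c(\infty,\mu)<\eta_B\}$ is positive.

Problem (1) of [8, §9.3] asks whether $\mu_\dagger=\infty$ and whether $\eta_c(\infty,\infty)<\eta_B$. Problem (3) asks about local survival and non-degeneracy, which were unknown even above $\eta_B$. For finite $\lambda$ and an arbitrary fixed $\mu$, no upper bound on $\eta_c(\lambda,\mu)$ is proved there (Problem (4)).

For lattice particle systems, survival at high density under instantaneous healing was proved by Baldasso and Stauffer [3] and by Baldasso, Hilário and Ornelas [2]. Sepehri and Afshar [13] prove survival of the Brownian SIR epidemic at small removal rate.

The closest analogue of our results is due to Deshayes and Marchand [5]. They show that the contact process can survive on slightly subcritical dynamical bond percolation. Their proof uses that an edge examined for the first time is independent of everything seen before. This fails for moving particles, because information about explored regions diffuses into unexplored ones.

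### 1.3 New results

**Theorem 1.** For every $d\ge2$ there is $\varepsilon_d>0$ such that, for every $r>0$ and every $\mu\in(0,\infty]$,
$$\eta_c(\infty,\mu)\le\eta_c(\infty,\infty)\le(1-\varepsilon_d)\,\eta_B .$$
In particular $\mu_\dagger=\infty$. More precisely, there is $c=c(d,r)>0$ such that the following hold in the instantaneous model, for all $\eta\ge(1-\varepsilon_d)\eta_B$ and all $\mu\in(0,\infty]$.

(a) $\mathbb P(\liminf_{t\to\infty}\operatorname{rad}(I_t)/t\ge c)\ge c$.

(b) For all $t\ge1/c$ and $|x|\le ct$, with probability at least $c$ there is an infected particle within distance $1$ of $x$ at time $t$. Hence $\liminf_t t^{-d}\,\mathbb E|I_t|>0$, and with probability at least $c$ the unit ball contains infected particles at arbitrarily late times.

(c) If all particles are infected initially, the intensity of $I_t$ stays bounded away from $0$ as $t\to\infty$.

**Theorem 2.** With the same $\varepsilon_d$, for every $\mu<\infty$ there is $\lambda_0=\lambda_0(\mu,r,d)<\infty$ such that the finite-rate model satisfies
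$$\mathbb P\big(\liminf_{t\to\infty}\operatorname{rad}(I_t)/t>0\big)>0\qquad\text{for all }\lambda\ge\lambda_0,\ \eta\ge(1-\varepsilon_d)\eta_B .$$
In particular $\eta_c(\lambda,\mu)\le(1-\varepsilon_d)\eta_B$ for $\lambda\ge\lambda_0$.

Theorem 1 settles Problem (1). It also gives the local survival and non-degeneracy asked for in Problem (3) when $\eta\ge(1-\varepsilon_d)\eta_B$. Theorem 2 answers Problem (4) for large $\lambda$. Changing the diffusivity only rescales $\lambda$ and $\mu$, so arbitrarily slow motion lowers the instantaneous threshold by a fixed proportion. We do not compute $\varepsilon_d$.

### 1.4 Method

We explore the infection one static cluster at a time. The boundary of an explored cluster restarts the infection at a rate bounded below, using pairs of particles that stay in contact (§4). At intensity $\eta_B$, the expected number of boundary places from which a new cluster would reach a given large ball is as large as we like (§3). The explored set therefore advances by a large distance $L$ in a short time. It outruns the diffusion of the depleted zones it leaves behind (§5).

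Several ingredients come from earlier work.

- Storing the infection in a pair appears in [5] and [8].
- The boundary count in Lemma 3 is that of Duminil-Copin and Tassion [7], adapted to the continuum by Ziesche [15]. Regular scales are selected in the spirit of [1].
- Case 2 of Proposition 4 follows the seedless versions [6, 11] of the Grimmett–Marstrand argument [9].
- The conditional Poisson law of unexplored particles is familiar from aggregation models; see [14].

## 2. Conventions and tools

By Brownian scaling we take $2r=1$. Constants $c,C\in(0,\infty)$ depend only on $d$ and may change from line to line. Balls $B(x,s)$ are open, $B_s=B(0,s)$, and $W$ is a standard Brownian motion.

Tile $\mathbb R^d$ by a grid of half-open cubes of diameter $\kappa=10^{-3}$. The word *cube* always means one of these. A *region* is a finite union of cubes. It is *chained* if any two of its points are joined by a sequence of its points with steps of length at most $2$. In static configurations we join points at distance strictly less than $1$, which does not change $\eta_B$.

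We use the Mecke equation, the Harris–FKG inequality and the mixing property of Poisson processes [10], together with two further facts.

- **Uniqueness** [12, Theorem 3.6]. At every intensity the Gilbert graph has almost surely at most one infinite cluster.
- **BK inequality** [4]. Consider an independently marked Poisson process in a bounded set, and increasing events $E,F$. The probability that it has two disjoint subconfigurations, one in $E$ and one in $F$, is at most $\mathbb P(E)\mathbb P(F)$.

Adding particles preserves open paths. In the instantaneous model, a path open for $\mu=\infty$ is open for every $\mu$. It therefore suffices to treat one intensity $\eta<\eta_B$ and, in Theorem 1, the case $\mu=\infty$.

## 3. A static estimate at criticality

Let $\xi\subset\mathbb R^d$ be locally finite. A *chain in $\xi$* from a set $Q$ to a point $y$ is a sequence $x_0,\dots,x_{n+1}$, $n\ge0$, with $x_0\in Q$, $x_{n+1}=y$ and consecutive distances less than $1$, where $x_1,\dots,x_n$ are distinct points of $\xi$. These $n$ points are its *vertices*.

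Let $\tau_\rho(Q,y)$ be the probability that such a chain exists when $\xi$ is Poisson with intensity function $\rho$. Put
$$\chi_R=\int\tau_{\eta_B\mathbf 1_{B_R}}(\{0\},y)\,dy .$$
Let $\pi_\eta(s)$ be the probability that, at constant intensity $\eta$, some chain from $0$ has a vertex outside $B_s$. Then $\pi_\eta(s)\to0$ as $s\to\infty$ if and only if there is no percolation at $\eta$.

**Lemma 3.** There are arbitrarily large $L$ with $\chi_{12L}-\chi_{6L}\ge c\,\chi_{24L}$.

*Proof.* Let
$$\varphi_\eta(R)=\eta\int_{R\le|z|<R+1}\tau_{\eta\mathbf 1_{B_R}}(\{0\},z)\,dz .$$
Split a chain at its first vertex outside $B_R$. Mecke and BK give $\pi_\eta(s)\le\varphi_\eta(R)\,\pi_\eta(s-R-1)$ for $s>R+1$. So $\varphi_\eta(R)\ge1$ for $\eta>\eta_B$, and by continuity also for $\eta=\eta_B$. Summing over $R=1,\dots,n$ gives $\chi_n\ge n/\eta_B$. Trivially $\chi_n\le|B_{n+1}|$.

Put $g_j=\chi_{6\cdot2^{j+1}}/\chi_{6\cdot2^j}$. By the lower bound, $g_j\ge3/2$ infinitely often. If every large such $j$ had $g_{j+1}>2^{d+1}$, then $g_j>2^{d+1}$ for all large $j$, contradicting the upper bound. So infinitely many $j$ satisfy both $g_j\ge3/2$ and $g_{j+1}\le2^{d+1}$. Take $L=2^j$. ∎

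**Proposition 4.** For every $K$ there are arbitrarily large $L$, each with a number $k\in[20,L]$, such that the following holds. Let $T$ be a chained region of diameter at least $L$, and let $D=\operatorname{dist}(\cdot,T)$. Suppose that
$$D(0)>k,\qquad |\{D\le k\}\cap B_{5L}|\ge\tfrac12|B_L| .$$
Let $0\le\rho\le\eta_B$ vanish on $T$ and outside $B_{12L}$, and put $Q=B_{k-10}$. Then
$$J:=\int_{B_{12L}}\big(\eta_B-\rho(z)+e^{-D(z)^2}\big)\,\tau_\rho(Q,z)\,dz\ \ge\ K .$$

*Proof.* Let $\tilde\xi$ be a Poisson process of intensity $\eta_B$ on $\mathbb R^d$. Using independent marks, split $\tilde\xi\cap B_{12L}$ into independent Poisson processes $\xi$ and $\xi'$ of intensities $\rho$ and $\eta_B-\rho$. We treat both possible behaviours at criticality.

**Case 1: there is no percolation at $\eta_B$.** Fix $k\ge20$, and let $L$ be a scale from Lemma 3 that is large in terms of $k$. Let $F_y$ be the event that some chain in $\xi\cup\xi'$ from $Q$ to $y$ has a vertex outside $B_{6L}$.

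Suppose there is a chain from $0$ to $y$ in $\tilde\xi\cap B_{12L}$, but none in $\tilde\xi\cap B_{6L}$. Split it at its first vertex outside $B_{k-11}$. That vertex lies in $Q$, so the later vertices witness $F_y$. By BK,
$$\chi_{12L}-\chi_{6L}\le\pi_{\eta_B}(k-11)\int\mathbb P(F_y)\,dy. \tag{1}$$

Let $G=\{D\le k\}\cap(B_{5L}\setminus B_k)$ and $G^+=\{D\le k+1\}$. For large $L$ we have $|G|\ge|B_L|/4$. Fix a chain witnessing $F_y$. For $s\in[k,5L]$, let $x(s)$ be the first point of norm $s$ on its polygonal line. For a uniformly random rotation $O$, let $\ell$ be the Lebesgue measure of $\{s:x(s)\in OG\}$.

Polar coordinates give $\mathbb E_O\ell\ge c|G|/L^{d-1}\ge2\alpha L$, where $\alpha=\alpha(d)>0$. Since $\ell\le5L$, we have $\ell\ge\alpha L$ with probability at least $\alpha/5$. Each $x(s)$ is within distance $1/2$ of a vertex, and one vertex serves a set of $s$ of measure at most $1$. So, when $\ell\ge\alpha L$, the chain has at least $\alpha L$ vertices in $OG^+$.

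Let $F'_y$ be the event that some chain in $\xi\cup\xi'$ from $Q$ to $y$ has at least $\alpha L$ vertices in $G^+$. The set $Q$, Lebesgue measure and the law of $\xi\cup\xi'$ are rotation invariant. Therefore
$$\int\mathbb P(F_y')\,dy\ge\frac\alpha5\int\mathbb P(F_y)\,dy. \tag{2}$$

Let $A(z,y)$ be the event that there are a chain in $\xi$ from $Q$ to $z$ and a chain in $\xi\cup\xi'$ from $z$ to $y$, with disjoint vertex sets not containing $z$. A chain witnessing $F_y'$ either has a first vertex in $\xi'$, or has all its vertices in $\xi$. Hence
$$\mathbf 1_{F'_y}\le\sum_{z\in\xi'}\mathbf 1_{A(z,y)}+\frac1{\alpha L}\sum_{z\in\xi\cap G^+}\mathbf 1_{A(z,y)} .$$
Take $L$ so large that $\eta_B/(\alpha L)\le e^{-(k+1)^2}$. Apply Mecke and BK, and use $B_{12L}\subset B(z,24L)$ for $z\in B_{12L}$. This gives
$$\int\mathbb P(F'_y)\,dy\le J\,\chi_{24L}. \tag{3}$$
By (1)–(3) and Lemma 3, $J\ge c/\pi_{\eta_B}(k-11)$. This exceeds $K$ if $k$ was chosen large enough.

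**Case 2: there is percolation at $\eta_B$.** Take $k=L$. The hypotheses give a point $w\in T$ with $L<|w|<6L$. For a large $s$, and $L$ much larger than $s$, consider three events.

- $E_1$: the set $T\cap B(w,s)$ contains a point of the infinite cluster of $\tilde\xi$.
- $E_2$: some point of $\tilde\xi\cap B(w,s)$ is connected within $B(w,|w|)$ to a point of $\tilde\xi\cap B_{L/4}$.
- $E_3$: any two points of $\tilde\xi\cap B(w,s)$ whose clusters leave $B(w,L/2)$ are connected within $B(w,L)$.

Since $T$ is chained and has diameter at least $L$, it contains at least $s/4$ cubes inside $B(w,s)$. Each cube meets the infinite cluster with the same positive probability. By mixing, the covariance of two such events tends to $0$ with their distance. Chebyshev's inequality gives $\mathbb P(E_1)\to1$ as $s\to\infty$, uniformly in $T$ and $w$.

The shell $\{y:|w|-1\le|y-w|<|w|\}$ is covered by $m=m(d)$ images of $B_{L/4}$ under rotations about $w$. By Harris–FKG,
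$$\mathbb P(E_2^c)^m\le\mathbb P\big(B(w,s)\text{ misses the infinite cluster}\big),$$
which tends to $0$ as $s\to\infty$. For fixed $s$, uniqueness gives $\mathbb P(E_3)\to1$ as $L\to\infty$. Choosing $s$ and then $L$ large, we obtain $\mathbb P(E_1\cap E_2\cap E_3)\ge1-e^{-K}$.

On this intersection, a point of $\tilde\xi\cap Q$ is connected within $B_{12L}$ to a point of $\tilde\xi\cap T$. The latter belongs to $\xi'$, because $\rho=0$ on $T$. So some point of $\xi'$ is reached from $Q$ by a chain in $\xi$. By conditioning on $\xi$ and using Jensen's inequality, the probability that no point of $\xi'$ is so reached is at least
$$\exp\Big(-\int_{B_{12L}}(\eta_B-\rho(z))\,\tau_\rho(Q,z)\,dz\Big)\ge e^{-J}.$$
Hence $J\ge K$. ∎

## 4. A cluster restarts the infection at a constant rate

Put $c_0=\frac{\eta_B}4\,\mathbb P(\sup_{t\le1}|W_t|<0.05)$. In this section we are given:

- regions $T$ (possibly empty), $U$ and $R$, with $\operatorname{dist}(U,T)\ge1.1$ and $\emptyset\ne R\subset U$;
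- a Poisson process $\xi$ of intensity $\rho\le\eta_B$, where $\rho(y)\ge c_0$ whenever $\operatorname{dist}(y,U)\le2$ and $\operatorname{dist}(y,T)\ge1.1$.

The points of $\xi$ start independent Brownian motions at time $0$. We identify a particle with its starting point.

Let $\mathcal C$ be the union of the clusters of $\xi\cap U$ that meet the *root* $R$. The *trace* $\Gamma$ is the union of $R$ and the cubes meeting $\mathcal C$. Put
$$Z=\{y:\operatorname{dist}(y,\Gamma)<1.05\}.$$
Let $\mathcal N$ be the set of cubes whose centre $z$ satisfies
$$1.4\le\operatorname{dist}(z,\Gamma)\le1.6<\operatorname{dist}(z,T).$$

**Lemma 5.** There is $b=b(d)>0$ with the following property. Using only $\Gamma$, the particles started in $Z$ and independent randomness, one can define variables $(\zeta_q)_{q\in\mathcal N}$ such that:

(i) given $\Gamma$, they are independent and exponential with rate $b$;

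(ii) almost surely, if $\zeta_q<1$ then $q$ has a *relay*. This consists of four distinct particles $a,a',v,v'$ started in $Z$, with $a,a'\in\mathcal C$, such that throughout $[0,1]$
$$|X_a-X_{a'}|<1,\qquad|X_v-X_{v'}|<1,\qquad|X_a-z|<2,\qquad|X_v-z|<0.8,$$
where $z$ is the centre of $q$. Moreover, $|X_a-X_v|$ exceeds $1$ at time $0$ and is less than $1$ at some time before $\zeta_q/2$.

*Proof.* We condition on $\Gamma$ throughout. Let $m=m(d)$ bound the number of cubes meeting a ball of radius $3$. Write $O(S)=\bigcup_{x\in S}B(x,1)$.

**Step 1: cubes with two particles.** We have $\mathcal C=\xi\cap\Gamma$. Call a finite set $S\subset\Gamma$ *admissible* if each of its clusters meets $R$ and it meets every cube of $\Gamma\setminus R$. With respect to a Poisson process of intensity $\rho\mathbf 1_\Gamma$, the conditional law of $\mathcal C$ has density proportional to
$$\mathbf 1\{S\text{ admissible}\}\exp\Big(-\int_{O(S)\cap(U\setminus\Gamma)}\rho\Big).$$
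Adding a point of $\Gamma$ preserves admissibility and multiplies the exponential by at least $e^{-\eta_B|B_1|}$. Also $\rho\ge c_0$ on $\Gamma$. So, given the configuration in the other cubes, the number $N$ of points in a cube of $\Gamma$ satisfies $(n+1)\mathbb P(N=n+1)\ge c\,\mathbb P(N=n)$. Hence $\mathbb P(N\ge2)\ge c_1(d)>0$. The indicators of these events therefore dominate independent Bernoulli$(c_1)$ variables.

Call $q\in\mathcal N$, with centre $z$, *ready* if every cube of $\Gamma$ meeting $B(z,2)$ contains at least two points. This condition involves at most $m$ cubes, and each cube is involved for at most $m$ choices of $q$. A Bernoulli$(c_1)$ variable dominates the maximum of $m$ independent Bernoulli$(c_1/m)$ variables, and we allot one of these to each such $q$. We obtain independent Bernoulli variables $(E_q)$ of parameter $c_2=(c_1/m)^m$ such that $E_q=1$ implies that $q$ is ready.

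Now condition also on the positions $\mathcal C$ and on $(E_q)$. The particles of $\mathcal C$ perform independent Brownian motions. The points of $\xi$ in $Z\setminus(\Gamma\cup O(\mathcal C))$ form a Poisson process of intensity $\rho$.

**Step 2: separate randomness for each $q$.** Assign each particle of this last process independently to at most one cube, so that each cube with centre within distance $1$ of it is chosen with probability $1/m$. The particles assigned to $q$, called *$q$-particles*, form independent Poisson processes as $q$ varies.

Put $\psi(t)=\kappa\sqrt{t\log(e/t)}$, so that $\psi\le\kappa$ on $(0,1]$. Call a particle *calm* if its displacement at time $t$ is at most $\psi(t)$ for all $t\in(0,1]$. This has probability $c_3>0$. Indeed, by the law of the iterated logarithm the bound $\psi/2$ holds on some interval $(0,t_0]$ with positive probability. The particle then moves by less than $\psi(t_0)/2$ during $[t_0,1]$ with positive probability.

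As in Step 1, we construct independent Bernoulli$(c_3/m)$ variables $Y_{a,q}$, for $a\in\mathcal C$ within distance $1.7$ of the centre of $q$, such that $Y_{a,q}=1$ implies that $a$ is calm.

**Step 3: geometry.** Let $q$ be ready, with centre $z$. Let $a_0$ be the point of $\mathcal C$ nearest to $z$. Then $\ell:=|z-a_0|\in[1.4,1.61]$. Put $\mathbf e=(z-a_0)/\ell$ and $p=a_0+\mathbf e$. For $x\in T$ we have $|x-a_0|\ge1.1$ and $|x-z|\ge1.6$, so
$$|p-x|^2=\Big(1-\frac1\ell\Big)|a_0-x|^2+\frac1\ell|z-x|^2-(\ell-1)\ \ge\ 1.21+\frac{1.35}{1.61}-0.61\ >\ 1.19^2 .$$
Hence $\rho\ge c_0$ on $B(p,0.03)$. This ball is contained in $Z\setminus\Gamma$ and in $B(z,0.64)$. So the $q$-particles have intensity at least $c_0/m$ on $B(p,0.03)\setminus O(\mathcal C)$.

Let $\theta_q$ be the infimum of the $\sigma\in(0,1]$ for which there exist

- distinct $a,a'\in\mathcal C$ in a common cube, with $Y_{a,q}=Y_{a',q}=1$, and
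- distinct $q$-particles $v,v'$ that start in $B(p,0.03)$ and move by at most $0.1$ during $[0,1]$,

such that
$$|X_v(\sigma)-X_a(0)|<1-\psi(\sigma). \tag{4}$$
Put $\theta_q=\infty$ if there is no such $\sigma$ or if $q$ is not ready. Four such particles satisfy the displayed inequalities in (ii). Almost surely $|X_a(0)-X_v(0)|>1$, and (4) gives $|X_a(\sigma)-X_v(\sigma)|<1$. By Step 2, the $\theta_q$ are conditionally independent.

**Step 4: for ready $q$, $\mathbb P(\theta_q\le\sigma)\ge c_4\sigma$ for all $\sigma\in(0,1]$.** By monotonicity it suffices to treat $\sigma\le\sigma_0$, where $\sigma_0(d)\le\kappa^2$ is small.

The ball $B(p+0.02\mathbf e,\kappa)$ lies in $B(z,\ell-1)$, which is disjoint from $O(\mathcal C)$. So it supplies a suitable $v'$ with probability at least $c$. We look for $v$ in the disjoint ball $B(p,0.01)$.

For a unit vector $\omega$ with $|\omega+\mathbf e|\le\kappa$, let $f(\omega)=\inf\{s\ge0:z+s\omega\in O(\mathcal C)\}$. The point $z+(\ell-1+\kappa)\omega$ is within distance $1-\kappa+0.62\kappa<1$ of $a_0$. Hence $f(\omega)\in[\ell-1,\ell-1+\kappa]$. Choose $a(\omega)\in\mathcal C$ at distance $1$ from $z+f(\omega)\omega$. Since $q$ is ready, we can choose a second point $a'(\omega)$ in the same cube.

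Call $\omega$ *usable* if $Y_{a(\omega),q}=Y_{a'(\omega),q}=1$. The proportion of usable directions has mean $(c_3/m)^2$, so it is at least $c$ with probability at least $c$. Condition on the $Y$'s and suppose this happens. The set
$$\{z+s\omega:\ \omega\text{ usable},\ f(\omega)-\sqrt\sigma<s<f(\omega)\}$$
then has volume at least $c\sqrt\sigma$ and lies in $B(p,0.01)\setminus O(\mathcal C)$.

A particle starting at such a point is within distance $1+\sqrt\sigma$ of $a(\omega)$. It satisfies (4) if its increment at time $\sigma$ is within $\sqrt\sigma$ of the vector of length $\psi(\sigma)+2\sqrt\sigma$ pointing towards $a(\omega)$. This has probability at least
$$c\,e^{-\psi(\sigma)^2/\sigma}\ge c\,\sigma^{\kappa^2}\ge c\sqrt\sigma .$$
The probability of moving by more than $0.05$ before time $\sigma$ is at most $Ce^{-c/\sigma}$, which is negligible in comparison. Afterwards the particle moves by at most $0.05$ with probability at least $c$. So the number of suitable $v$ is Poisson with mean at least $c\sigma$. This proves Step 4.

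**Step 5: the clocks.** Apply the randomised quantile transform to the conditional law of each $\theta_q$. This gives independent uniform variables $V_q$ on $[0,1]$, independent of $(E_q)$, with $\theta_q\le V_q/c_4$ whenever $E_q=1$ and $V_q\le c_4$.

Put $\zeta_q'=3V_q/c_4$ if $E_q=1$, and $\zeta'_q=\infty$ otherwise. These variables are independent. With $b=c_2c_4/3$ they satisfy $\mathbb P(\zeta_q'\le\sigma)=b\sigma\ge1-e^{-b\sigma}$ for $\sigma\le1$. So there are independent exponential variables $\zeta_q\ge\min(\zeta'_q,1)$ of rate $b$. If $\zeta_q<1$, then $\theta_q\le\zeta_q/3$, which gives (ii). ∎

## 5. The exploration

Let $K=K(d)$ be a large constant, fixed in §5.4. Take $L$ and $k$ from Proposition 4, and put
$$\eta=\eta_B-L^{-d},\qquad\varepsilon_d=L^{-d}/\eta_B .$$
We take $L$ so large that $\eta\ge\eta_B/2$ and $e^{-L^2/2}\le2c_0/\eta_B$. The constants $b,c,C$ do not depend on $K$, $L$ or $k$.

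### 5.1 Windows

A *site* is a pair of integers $(n,j)$ with $|j|\le n$ and $n+j$ even. Its *parents* are those of $(n-1,j\pm1)$ that are sites. Its centre, core and window are
$$x_{n,j}=(2nL,2jL,0,\dots,0),\qquad H_{n,j}=B(x_{n,j},L),\qquad\Omega_{n,j}=B(x_{n,j},15L).$$

Let $\delta=1/100$. For $n\ge1$, split $[(n-1)\delta,n\delta)$ into eight *phases* of equal length. The window $\Omega_{n,j}$ is *open* during phase number $(n+j)/2 \bmod 8$. The window $\Omega_{0,0}$ is open only at time $0$. Windows belonging to the same phase are at distance at least $2L$ from each other. Also,
$$|y_1-200Lt|<18L\quad\text{if $y$ is within distance $2$ of a window open at time $t$.} \tag{5}$$

In §7 some sites will be *switched off*, meaning that their windows never open. That decision will be made at the start of the phase, from the data of steps at least one time unit old. In §6 no site is switched off.

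### 5.2 Steps

We maintain an explored region $T$, with $D=\operatorname{dist}(\cdot,T)$, and a *pool* of unused particles. Initially $T=\emptyset$ and the pool is the whole Poisson system.

A *step* at time $s$, with root $R$ in an open window, is the following operation.

1. Let $U$ be the union of the cubes contained in that window and at distance at least $1.1$ from $T$.
2. Apply §4 to the pool at time $s$. This gives $\mathcal C$, $\Gamma$, $Z$, $\mathcal N$, the variables $\zeta_q$ and a choice of relays. The hypothesis on the intensity is checked in §5.3.
3. Add $\Gamma$ to $T$. Remove from the pool the particles lying in $Z$ at time $s$. These are the *private* particles of the step.
4. Give each $q\in\mathcal N$ a *clock*. It rings at time $s+\zeta_q$, and afterwards according to an independent Poisson process of rate $b$.

Step $0$ is made at time $0$ in $\Omega_{0,0}$. Its root is the union of the cubes meeting $H_{0,0}$.

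Afterwards, a cube is *active* if it is contained in an open window and its centre $z$ has $D(z)\in[1.4,1.6]$. An active cube has exactly one clock, issued at the first step after which $D(z)\le1.6$. When the clock of an active cube $q$ rings, we make a step with root $q$. The *predecessor* of this step is the step that issued the clock. All other rings are ignored.

Each step adds a new cube, so there are finitely many steps in bounded time, and no cube is a root twice. After step $0$, the region $T$ is always chained and has diameter at least $L$. By (5),
$$\text{the clock of an active cube was issued less than $1/5$ time units ago.} \tag{6}$$
In particular, the root of every step after step $0$ has a relay.

### 5.3 The law of the exploration

Write $s_i,\Gamma_i,Z_i$ for the time and the sets of step $i$. Let $\mathcal G_i$ be generated by all data of steps $0,\dots,i$, including their clocks and the trajectories of their private particles.

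Given $\mathcal G_i$, the pool is a Poisson process of paths, with the original intensity restricted to the paths $w$ such that $w(s_l)\notin Z_l$ for all $l\le i$. This follows by induction. The time and root of step $i+1$ are $\mathcal G_i$-measurable. For each region $g$, the event $\{\Gamma_{i+1}=g\}$ depends only on the pool particles within distance $1$ of $g$ at that time. The remaining data of the step use only its private particles and independent randomness.

By reversibility of Brownian motion, the pool positions just before time $t$ therefore have intensity
$$\rho_t(y)=\eta\,\mathbb P_W\big(y+W_{t-s_i}\notin Z_i\text{ for all }i\text{ with }s_i<t\big).$$
Their future increments are independent Brownian motions.

**Lemma 6.** If $y$ is within distance $2$ of a window open at time $t$, and $D(y)\ge1.1$ just before $t$, then
$$\rho_t(y)\ge\eta\Big(\mathbb P\big(\sup_{u\le1}|W_u|<D(y)-1.05\big)-e^{-L^2/2}\Big)\ge c_0 .$$

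*Proof.* Every $Z_i$ is at distance at least $D(y)-1.05$ from $y$. This handles the steps with $t-s_i\le1$. If $u=t-s_i>1$, then by (5) the event $y+W_u\in Z_i$ forces $W^1_u\le-200Lu+36L\le-Lu$. By time inversion and the reflection principle, the probability that this happens for some $u\ge1$ is at most $e^{-L^2/2}$. ∎

Thus, inductively, Lemma 5 applies at every step.

Let $\mathcal F_t$ be generated by the times, roots and traces of the steps up to time $t$, the rings up to time $t$, and all data of the steps up to time $t-1$. By Lemma 5(i), given its trace, the clocks issued by a step are independent rate-$b$ Poisson processes, independent of all data of earlier steps. The conditional law of a trace depends only on the time and root of its step and on the earlier times and traces. Together with (6), this gives the following description.

> With respect to $(\mathcal F_t)$, each active cube triggers a step at rate $b$. The trace of a step triggered at time $t$ is sampled from a Poisson process of intensity $\rho_t$.

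### 5.4 Propagation

A point $x$ is *covered* once $D(x)\le k$. A site $(n,j)$ is *good* if at least half the volume of $H_{n,j}$ is covered at time $n\delta$. The site $(0,0)$ is good. A site is *blocked* if it has a good parent but is not good. It *fails* if it is blocked and not switched off.

**Lemma 7.** Suppose that at time $t$ the window $\Omega_{n,j}$ is open, $(n,j)$ has a good parent, and $x\in H_{n,j}$ is not covered. Then steps in $\Omega_{n,j}$ that cover $x$ occur at rate at least $\Lambda:=cK-C$.

*Proof.* For an active cube $q\subset\Omega_{n,j}$, let $h_q$ be the probability that a step at time $t$ with root $q$ covers $x$. The rate in question is $b\sum_qh_q$.

The core of the good parent lies in $B(x,5L)$. So Proposition 4, centred at $x$, applies with
$$Q=B(x,k-10),\qquad\rho=\rho_t\,\mathbf 1_{\{D>4\}\cap B(x,12L)} .$$
By Lemma 6 and Gaussian tails, on $B(x,12L)$ we have
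$$\eta_B-\rho+e^{-D^2}\le CL^{-d}+Ce^{-cD^2}\mathbf 1_{\{D\le L\}} .$$
Also, $\tau_\rho(Q,z)=0$ if $D(z)\le3$. With $A=B(x,12L)\cap\{3<D\le L\}$, we conclude that
$$K\le C+C\int_Ae^{-cD(z)^2}\tau_\rho(Q,z)\,dz. \tag{7}$$

For $z\in A$, follow a shortest segment from $z$ to the closure of $T$, up to the point $z'$ with $D(z')=1.5$. The cube $q(z)$ containing $z'$ is active. At most $CD(z)$ cubes meet $B(z,1)\cup[z,z']$. They lie in the window, at distance at least $1.4$ from $T$. By Lemma 6, they all contain pool particles with probability at least $e^{-CD(z)}$.

Suppose they do, and suppose there is a chain from $Q$ to $z$ among the pool particles in $\{D>4\}\cap B(x,12L)$. Then the cluster with root $q(z)$ comes within distance $2$ of $Q$, so its trace covers $x$. By Harris–FKG,
$$\tau_\rho(Q,z)\le e^{CD(z)}h_{q(z)} .$$
If $q(z)=q$, then $D(z)$ differs by at most $2$ from the distance between $z$ and the centre of $q$. Hence $\int_{\{q(z)=q\}}e^{-cD^2+CD}\,dz\le C$. Substituting in (7) gives $K\le C+C\sum_qh_q$. ∎

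**Lemma 8.** For every $\gamma\in(0,1)$, if $K$ is large enough, then every finite set $S$ of sites satisfies $\mathbb P(\text{all sites of }S\text{ fail})\le\gamma^{|S|}$.

*Proof.* Take $m$ sites that share a phase, and condition on $\mathcal F_t$ at the start of that phase. We may assume that each has a good parent and none is switched off. Choose one point in each of their cores. The windows are disjoint. So, by Lemma 7, as long as none of these points is covered, one of them becomes covered at rate at least $m\Lambda$. The probability that none is covered by the end of the phase is at most $e^{-m\Lambda\delta/8}$.

Averaging over the points, the product of the $m$ uncovered volume fractions has expectation at most $e^{-m\Lambda\delta/8}$. If all $m$ sites fail, this product exceeds $2^{-m}$. So they all fail with conditional probability at most $(2e^{-\Lambda\delta/8})^m$, which is at most $\gamma^{8m}$ for large $K$.

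For each $n$, at least one eighth of the sites of $S$ with first index $n$ share a phase. Conditioning successively in $n$ proves the lemma. ∎

The next lemma is the usual contour argument for oriented percolation.

**Lemma 9.** There is an absolute constant $\gamma_0\in(0,1)$ with the following property. If $\mathbb P(\text{all sites of }S\text{ are blocked})\le\gamma_0^{|S|}$ for every finite $S$, then $\mathbb P((2N,0)\text{ is good})\ge1/2$ for every $N$. Consequently, with probability at least $1/2$, steps occur at arbitrarily late times.

*Proof.* Use the coordinates $((n+j)/2,(n-j)/2)$, restricted to $\{0,\dots,N\}^2$. Edges from parents to children point right or up.

Suppose the top right corner is not good. The edge boundary of the good component of the origin contains a minimal cutset separating the two corners. Its dual is a self-avoiding path, of length $\ell$ say, from the left or top side to the bottom or right side. At least half of its moves go right or down. Each such move crosses an edge from a good parent to a child that is not good. So the path determines at least $\ell/4$ blocked sites.

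There are at most $2\ell3^\ell$ such paths of length $\ell$. Choose $\gamma_0$ with $\sum_{\ell\ge1}2\ell3^\ell\gamma_0^{\ell/4}\le1/2$. This proves the first claim. By the reverse Fatou lemma, infinitely many sites $(2N,0)$ are good with probability at least $1/2$, which gives the second. ∎

We now fix $\gamma=\gamma_0^2/4$, and take $K$ from Lemma 8. This fixes $L$, $k$, $\eta$ and $\varepsilon_d$.

## 6. Proof of Theorem 1

Let $\lambda=\mu=\infty$. Call a particle *live* at time $s$ if it is infected at all times of some interval $(s,s+\varepsilon)$. The following two facts are immediate from the definition of open paths and the continuity of trajectories.

- If $u$ is infected or live at time $s$, and $v\ne u$ satisfies $|X_u(s)-X_v(s)|<1$, then both are live at time $s$.
- If $u$ is live at time $s$, the endpoint of every open path from $(u,s)$ is infected.

**The exploration follows the infection.** For now, infect all particles of $B_{15L}$ at time $0$. Run the exploration with no site switched off. We claim that for each step, made at time $s$, and each relay $(a,a',v,v')$ it assigns to a cube $q$,
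$$a\text{ is infected on }(s,s+1],\qquad v\text{ is infected on }[s+\zeta_q,s+1]. \tag{8}$$

At step $0$, the particle $a$ is infected and within distance less than $1$ of $a'$, so it is live. At a later step, the particle $v$ of the root's relay is infected, by induction and (6). It is within distance $0.8+\kappa<1$ of every point of the root. So the whole new cluster $\mathcal C$ is live.

In both cases, each new relay has $a$ live at time $s$. Then $a$ stays infected, since $a'$ keeps it from being isolated. It infects $v$ before time $s+\zeta_q$, and $v'$ keeps $v$ from being isolated. This proves (8).

By Lemmas 8 and 9, with probability at least $1/2$ steps occur at arbitrarily late times. On this event fix $t>0$, and consider the first step made at or after time $t$. Its predecessor was made in $(t-1,t)$. So the particle $a$ of its root's relay is infected at time $t$. By (5), the following increasing event has probability at least $1/2$:

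> $\mathcal A$: for every $t>0$, an open path from $B_{15L}\times\{0\}$ ends at time $t$ at a point with first coordinate at least $200Lt-18L$.

Next let $n\ge100$ be even, and suppose $(n,0)$ is good. Some step made by time $n\delta$ added a point within distance $2L$ of $x_{n,0}$. By (5), it was made after time $n\delta-1$, so it is not step $0$. At the time of that step there is a live particle within distance $1$ of this point: either a particle of $\mathcal C$, or the particle $v$ of the root's relay. So the following increasing event also has probability at least $1/2$:

> $\mathcal A_n$: an open path leads from $B_{15L}\times\{0\}$ to $B(x_{n,0},15L)\times[n\delta-1,n\delta+1]$.

**Gluing.** Let $\mathrm{Cr}(y,s)$ be the increasing event that every cube meeting $B(y,15L)$ contains a particle which stays in that cube throughout $[s,s+10]$. Its probability is bounded below uniformly in $y$ and $s$.

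On this event, suppose a particle in $B(y,15L)$ is infected at a time $t\in[s,s+10)$. Then every particle lying in that ball at a time $t'\in[t,s+10)$ is live at $t'$. It is also infected at $t'$ if $t'>t$.

**Proof of (a).** By Harris–FKG, $\mathcal A\cap\mathrm{Cr}(0,0)$ has positive probability. On this event, a single infected particle added at the origin makes all particles of $B_{15L}$ live at time $0$. So $\operatorname{rad}(I_t)\ge200Lt-18L$ for all $t>0$. This proves (a) and the bound on $\eta_c$.

**Proof of (b) and (c).** Let $t\ge14$ and $|x|\le100Lt$. Choose an even $n$ with $t-7\le2n\delta\le t-6$. Then $|x|\le4nL$. Since $d\ge2$, there is $y$ with $|y|=|x-y|=2nL$.

The particle system is invariant under isometries and under time reversal. The set of times at which a particle is not isolated is closed, so the time reversal of an open path is open. Hence each of the following increasing events has probability $\mathbb P(\mathcal A_n)\ge1/2$:

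- an open path leads from $B_{15L}\times\{0\}$ to $B(y,15L)\times[n\delta-1,n\delta+1]$;
- an open path leads from $B(y,15L)\times[t-2-n\delta,\,t-n\delta]$ to $B(x,15L)\times\{t-1\}$.

The second path starts during $[n\delta+4,n\delta+7]$. Intersect these two events with $\mathrm{Cr}(0,0)$, $\mathrm{Cr}(y,n\delta-2)$ and $\mathrm{Cr}(x,t-2)$. Intersect also with the event that $B(x,\varrho)$ contains a particle at time $t$, for a fixed $\varrho\in(0,1]$.

By Harris–FKG, the intersection has probability bounded below uniformly in $t$ and $x$. On it, the infection started at the origin reaches $B(x,\varrho)$ at time $t$. Choosing $\varrho$ to account for the rescaling of $r$ gives the first claim of (b). The other two claims follow by integrating over $x$ and by the reverse Fatou lemma.

The same event gives an open path from time $0$ to $B(x,\varrho)\times\{t\}$ in the system without the added particle. This proves (c). ∎

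## 7. Proof of Theorem 2

Fix $\mu<\infty$ and consider the finite-rate model at the same intensity $\eta$. For now, infect all particles of $B_{15L}$ at time $0$. We show that the infection follows each step with high probability, and we switch off the sites near the exceptions.

**Local processes.** To a step made at time $s$ we attach an infection on its private particles during $[s,s+1]$, its *local process*. It uses their recovery marks and the transmission marks between them.

At step $0$ the local process starts with $\mathcal C$ infected. At a later step it starts with no infected particle. It then also receives the transmissions from the particle $v$ of the root's relay, at the times when $v$ is infected in the predecessor's local process.

A particle infected in a local process is truly infected. A step uses only the recovery marks of its private particles and transmission marks directed to them. So different steps use disjoint families of marks. We count the local process among the data of its step, which does not affect §5.3.

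Let $h\in(0,1/4)$. A step made at time $s$ is *sound* if both of the following hold.

- No private particle moves by more than $1/h$ during $[s,s+1]$.
- For each of its cubes $q$ with $\zeta_q<1$, the particle $v$ of the relay is infected in the local process throughout $[s+\zeta_q,s+1]$, except for a set of times of measure at most $h$.

A step is *faulty* if it is not sound, and either it is step $0$ or its predecessor is sound.

**Lemma 10.** For every $\varepsilon>0$ there are $h$ and $\lambda_0$ such that, for $\lambda\ge\lambda_0$, each step is faulty with probability at most $\varepsilon$, conditionally on all data of the earlier steps.

*Proof.* Measure time from the step. Call a finite family of trajectories *regular* if the following hold.

1. It has at most $1/h$ members. Each moves by at most $0.1$ during $[0,3h]$ and by at most $1/h$ during $[0,1]$.
2. Every pair at distance less than $1$ at time $0$ stays in contact during $[0,3h]$.
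3. Consider a pair at distance more than $1$ at time $0$, and let $\sigma$ be the infimum of the times at which its distance is less than $1$. If $\sigma<1/2$, then $\sigma>3h$ and the pair is in contact throughout a subinterval of $[\sigma,2\sigma]$ of length $h$.

Every finite family of continuous trajectories is regular for all small $h$, and regularity passes to subfamilies. The private particles are stochastically contained in a Poisson system of intensity $\eta_B$ started in a ball of radius $16L$. So we can fix $h$ such that they are regular with conditional probability at least $1-\varepsilon/2$.

Condition on regular trajectories, on the clocks and on the relays. The marks of the step are still fresh. Below, $o(1)$ refers to $\lambda\to\infty$ and is uniform in the conditioning. We may assume $\mathcal C\ne\emptyset$, since otherwise there are no relays.

Suppose the step has a sound predecessor. The particle $v$ of the root's relay is in contact with a particle of $\mathcal C$ throughout $[0,2h]$. By (6) and soundness, $v$ is infected for a total time of at least $h$ in this interval. So a particle of $\mathcal C$ is infected by time $2h$, except with probability at most $e^{-\lambda h}$.

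The set $\mathcal C$ stays connected until time $3h$. While it is partly infected, new infections in it occur at rate at least $\lambda$, and recoveries at rate at most $\mu/h$. So, with probability $1-o(1)$, all of $\mathcal C$ is infected at some common time before $3h$. At step $0$ this holds by definition.

Now consider two particles that stay in contact until time $1$, starting from a stopping time at which one of them is infected. They carry a Poisson number of recovery marks, of mean at most $2\mu$. Whenever exactly one is infected, it infects the other at rate $\lambda$. So, with probability $1-o(1)$, both are infected until time $1$, except for a set of times of measure at most $h/2$.

Apply this to the pair $(a,a')$ of a new relay, belonging to a cube $q$. By property 3, $a$ is then infected and in contact with $v$ for a total time of at least $h/2$ before $\zeta_q$. So $v$ is infected by time $\zeta_q$ with probability $1-o(1)$. Then apply the same statement to $(v,v')$. There are at most $CL^d$ relays, and a union bound finishes the proof. ∎

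**Switching off.** For this purpose regard the cube containing the origin as the root of step $0$. Switch off a site if some faulty step, with root within distance $10^5L$ of the site's centre, was made at least one time unit before the site's phase starts.

No cube is a root twice, and the root of a step is determined by the earlier data. By Lemma 10, any $m$ given cubes are all roots of faulty steps with probability at most $\varepsilon^m$. A finite set $S$ of sites contains at least $|S|/C$ sites whose centres are more than $3\cdot10^5L$ apart. So, for $\varepsilon$ small enough,
$$\mathbb P(\text{all sites of }S\text{ are switched off})\le(CL^d\varepsilon)^{|S|/C}\le\gamma^{|S|}.$$

If all sites of $S$ are blocked, then at least half of them fail or at least half are switched off. Summing over the subset that is switched off, and using Lemma 8,
$$\mathbb P(\text{all sites of }S\text{ are blocked})\le2^{|S|}\gamma^{|S|/2}=\gamma_0^{|S|}.$$
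By Lemma 9, with probability at least $1/2$ steps occur at arbitrarily late times.

**Conclusion.** A *lineage* is a sequence of steps starting with step $0$, each the predecessor of the next. A root is within distance $2$ of its predecessor's trace. So within one phase a lineage stays in one window, and the centres of its successive windows are at most $31L$ apart. A time interval of length $3$ meets at most $2402$ phases.

Suppose a lineage contains a faulty step made at time $s$, and also a step made at or after time $s+2$. By (6), the first such step is made before time $s+3$. The centre of its site is then within distance $10^5L$ of the faulty root, and its phase starts after time $s+1$. So that site was switched off, a contradiction.

Hence, in a lineage that reaches time $t$, no step made by time $t-2$ is faulty. By induction along the lineage, all these steps are sound. With probability at least $1/2$, there are therefore lineages of sound steps reaching arbitrarily late times, whose last step is itself a predecessor.

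In such a lineage, the last local process contains an infected particle at some time. Tracing its infection back gives an open path from $B_{15L}\times\{0\}$. At each time $t$ this path uses a private particle of a sound step made in $[t-1,t]$. By (5), its first coordinate at time $t$ is at least
$$200L(t-1)-18L-1/h .$$

Only finitely many particles start in $B_{15L}$, so one of them is the origin of arbitrarily long such paths. The infection started from that particle alone has positive speed. The expected number of particles in $B_{15L}$ with this property is thus positive. By the Mecke equation and translation invariance, the infection started from a particle added at the origin has positive speed with positive probability. Monotonicity in $\eta$ completes the proof. ∎

## References

[1] M. Aizenman, H. Duminil-Copin. Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models. *Ann. of Math.* 194 (2021).

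[2] R. Baldasso, M. Hilário, I. Ornelas. Epidemic phase transitions in the zero-range process. arXiv:2607.22908.

[3] R. Baldasso, A. Stauffer. Local and global survival for infections with recovery. *Stochastic Process. Appl.* 160 (2023).

[4] J. van den Berg. A note on disjoint-occurrence inequalities for marked Poisson point processes. *J. Appl. Probab.* 33 (1996).

[5] A. Deshayes, R. Marchand. The contact process can survive on a slightly subcritical dynamical percolation cluster. arXiv:2602.19794.

[6] H. Duminil-Copin, G. Kozma, V. Tassion. Upper bounds on the percolation correlation length. In *In and Out of Equilibrium 3*, Birkhäuser, 2021.

[7] H. Duminil-Copin, V. Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. *Comm. Math. Phys.* 343 (2016).

[8] P. Gracar. Motion helps the contact process: survival below the percolation threshold on Poisson Brownian motions. arXiv:2608.24830.

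[9] G. Grimmett, J. Marstrand. The supercritical phase of percolation is well behaved. *Proc. Roy. Soc. London A* 430 (1990).

[10] G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2018.

[11] S. Martineau, V. Tassion. Locality of percolation for Abelian Cayley graphs. *Ann. Probab.* 45 (2017).

[12] R. Meester, R. Roy. *Continuum Percolation.* Cambridge University Press, 1996.

[13] A. Sepehri, M. Afshar. Survival, propagation, and herd immunity in Brownian SIR epidemics. arXiv:2612.10581.

[14] A. Sly. On one-dimensional multi-particle diffusion limited aggregation. In *In and Out of Equilibrium 3*, Birkhäuser, 2021.

[15] S. Ziesche. Sharpness of the phase transition and lower bounds for the critical intensity in continuum percolation on $\mathbb R^d$. *Ann. Inst. Henri Poincaré Probab. Stat.* 54 (2018).
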